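# The sharp constant in the exponent for quality control of subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcussen, Rubinfeld and Sudan showed that quality control of the $k$-clique count of $G(n,p)$ takes $p^{-\Theta(k)}$ adjacency-matrix queries. Their bounds place the constant in the exponent between $1/2$ and $4$, and they asked for its value. We show that it is $1$: the query complexity lies between $\Omega(p^{-(k-1)})$ and $\widetilde O(p^{-k})$. For any fixed graph $H$ of maximum degree $\Delta$, the exponent lies between $\Delta$ and $\Delta+2$, and for almost all $H$ it equals $\Delta$. A separate algorithm lowers the running time for cliques from $O(p^{-15k})$ to $O(p^{-4(k-1)})$.

## 1. Introduction

Fix a graph $H$ on $[k]$ with at least one edge and with maximum degree $\Delta$. Write $e(R)$ for the number of edges of $H[R]$, and put
$$m=\max_{\emptyset\ne R\subseteq[k]} e(R)/|R|\le\Delta/2 .$$
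A *copy* of $H$ in $G$ is an injective edge-preserving map $[k]\to V(G)$. Let $Z(G)$ be either the number of copies or the number of induced copies. All our results hold for both choices. Let $0<p\le1/2$ and $z=\mathbb E\,Z(G(n,p))$.

Fix $\varepsilon\in(0,1)$ and $\delta\in(0,1/10]$. A quality control algorithm, or *tester*, knows $n$ and $p$ and queries the adjacency matrix of an $n$-vertex graph. It must

* accept $G\sim G(n,p)$ with probability at least $1-\delta$, and
* reject every $G$ with $|Z(G)/z-1|>\varepsilon$ with probability at least $2/3$.

Constants may depend on $H,\varepsilon,\delta$. The notation $\widetilde O$ hides a power of $\log(2/p)$ that depends only on $k$.

### Previous results

The problem was introduced by Marcussen, Rubinfeld and Sudan [MRS]. Their proofs give the bounds in the middle column.

| | [MRS] | This paper |
|---|---|---|
| $K_k$, queries, upper bound | $\widetilde O(p^{-4(k-1)})$ | $\widetilde O(p^{-k})$ |
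| $K_k$, queries, lower bound | $\Omega(p^{-(k-1)/2})$ | $\Omega(p^{-(k-1)})$ |
| $K_k$, time | $O(p^{-15k})$ for $n\ge Cp^{-10k}$ | $O(p^{-4(k-1)})$ for $n\ge Cp^{-2(k-1)}$ |
| Any $H$, queries, upper bound | $\widetilde O(p^{-4\Delta})$ | $\widetilde O(p^{-\max\{\Delta,\,2m+2\}})$ |
| Any $H$, queries, lower bound | $\Omega(p^{-\Delta/2})$ | $\Omega(p^{-\Delta})$ |
| Any $H$, time | $O(p^{-15(\Delta+3)})$ | $O(p^{-4\Delta})$ |

They pose the precise constants in these exponents as an open problem. To my knowledge their bounds have not been improved, except that naive sampling with $O(p^{-e(H)})$ queries is better when $H$ has few edges. Their sequel [MRS2] concerns patterns in sequences. Work on detecting a prescribed planted subgraph with few queries [RS, Hu] does not give soundness against all graphs.

### New results

Put $\kappa=k$ if $H=K_k$, and $\kappa=\max\{\Delta,2m+2\}$ otherwise. In both cases $\max\{\Delta,2m+1\}\le\kappa\le\Delta+2$. Below, $C$ is a sufficiently large constant.

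**Theorem 1.** If $n\ge Cp^{-m}$, there is a non-adaptive tester making $\widetilde O(p^{-\kappa})$ queries.

Up to the constant, this is the whole range in which the problem makes sense: for $n\ll p^{-m}$, the random graph typically has no copy of $H$.

**Theorem 2.** If $n\ge Cp^{-\Delta}$, every tester, adaptive or not, makes $\Omega(p^{-\Delta})$ queries. For $H=K_k$ this holds for all $n\ge Cp^{-(k-1)/2}$.

In particular, for $n\ge Cp^{-\Delta}$ **the query complexity is $\widetilde\Theta(p^{-\Delta})$ whenever $\Delta\ge2m+2$.** This covers forests with $\Delta\ge4$ and planar graphs with $\Delta\ge8$. It also covers almost all graphs, since a uniformly random graph on $k$ vertices has $2m\le k/2+O(\sqrt k)$ and $\Delta=k/2+\Theta(\sqrt{k\log k})$ with probability tending to $1$.

One cannot replace $\kappa$ by $\Delta$ in Theorem 1 for all $H$.

**Theorem 3.** Let $H=K_k$ with $k\ge5$, let $p$ be sufficiently small, and let $n=\lceil p^{-(k-1)/2-1/(5k)}\rceil$. Every non-adaptive tester makes $\Omega\big(p^{-(k-1)-2/(5k(k+1))}\big)$ queries.

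The tester of Theorem 1 uses exhaustive search. For running time we use a different algorithm.

**Theorem 4.** If $n\ge Cp^{-2\Delta}$, there is a tester using $O(p^{-4\Delta})$ queries and arithmetic operations.

We do not determine the query exponent for $K_k$ within $[k-1,k]$, or the time exponent within $[\Delta,4\Delta]$.

### Method

Counting copies in a sample of about $p^{-m}$ vertices is accurate unless many copies pass through *heavy* tuples, meaning tuples that lie in very many copies. Heavy tuples can be too rare to sample, so we rule them out indirectly.

Conditioning on a suitable heavy tuple leaves a well-spread family of extensions inside certain vertex sets. The tester does not know these sets, so it checks a counting bound for *all* subsets of its sample. Unbalanced bipartite samples bound the sizes of the sets. Together, these bounds show that heavy tuples account for few copies.

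Filtering by auxiliary tests is the composability principle of [MRS]. Conditioning to obtain a spread family is as in [ALWZ]. Lemma 5 adapts the deletion method of Rödl and Ruciński (see [JR]), and Lemma 6 uses a fingerprint argument in the spirit of [KW].

## 2. Conventions

Let $V=[n]$. For $x\in V^I$ and $T\subseteq I$, let $x_T$ be the restriction of $x$. Let $\Gamma(x)$ be the common neighbourhood in $G$ of the entries of $x$, with $\Gamma(\emptyset)=V$. Let $\partial j$ be the neighbourhood of $j$ in $H$.

Two potential copies sharing $i$ vertices share at most $mi$ required edges. Hence, in $G(n,p)$,
$$\operatorname{Var}Z/z^2=O\Big(\sum_{i=2}^k(np^m)^{-i}\Big),\qquad z=\Theta(n^kp^{e(H)}).\tag{1}$$
The same holds if each vertex of $H$ must map into a prescribed set of size $\Omega(n)$.

Set
$$K=k^2+3k+1,\qquad L=A\log_2^{c}(2/p),\qquad N=L^{K+3}p^{-\kappa},\qquad \ell=\lceil100k\ln N\rceil .$$
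We will need $L$ to exceed finitely many quantities $C'\ell^{C''}$, where $C''$ depends only on $k$ and $C'$ does not depend on $A$. Since $\ell=O_c(\log A\cdot\log(2/p))$, this holds if we choose $c=c(k)$ large and then $A$ large. We use such inequalities without further comment.

The *grid* is the set $\{p^{i/D}:0\le i\le D\}$, where $D=\lceil\log_2(1/p)\rceil$. It contains $p$ and $1$, and consecutive values differ by a factor of at most $2$.

A *$(\Lambda,\rho)$-system* is a family of sets $\mathcal E_T\subseteq V^T$, indexed by the nonempty $T\subseteq[k]$, with
$$|\mathcal E_T|\le\Lambda\rho^{-|T|}.$$
A tuple $x\in V^I$ *hits* the system if $x_T\in\mathcal E_T$ for some $T\subseteq I$. Otherwise it *avoids* the system.

A measure $\nu$ on injective tuples in $V^I$ is *$a$-spread* if
$$\nu(x_T=y)\le(a/n)^{|T|}\qquad\text{for all nonempty }T\subseteq I\text{ and all }y\in V^T .$$

## 3. Three properties of random graphs

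In this section $G\sim G(n,p)$, and $S_0,\dots,S_k$ are fixed disjoint sets of at most $N$ vertices each. A *box* on $R\subseteq[k]$ is a product $\mathbf B=\prod_{i\in R}B_i$ with $B_i\subseteq S_i$.

**Each lemma asserts that its statement holds with probability $1-O(1/N)$, for some $\Lambda=\ell^{O(1)}$ whose exponent depends only on $k$.**

**Lemma 5.** For every box $\mathbf B$ on a nonempty set $R$, there is a $(\Lambda,p)$-system avoided by at most $\Lambda p^{e(R)}|\mathbf B|$ copies of $H[R]$ in $\mathbf B$. It can be chosen so that also $|\mathcal E_T|\le\Lambda\max_i|B_i|$ for all $T$.

*Proof.* We induct on $r=|R|$, writing $\Lambda_r$ for the parameter. For $r=1$ use the empty system.

Let $r\ge2$ and $j\in R$, and put $d=|\partial j\cap R|$. Expose the edges among the sets $S_i$, $i\in R\setminus\{j\}$, and assume the statement holds for $R\setminus\{j\}$. For each box $\mathbf B'$ on $R\setminus\{j\}$, fix its system using only the exposed edges. Let $\mathcal R$ be the set of copies in $\mathbf B'$ avoiding that system, so that
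$$|\mathcal R|\le M:=\Lambda_{r-1}p^{e(R)-d}|\mathbf B'|.$$
For nonempty $T\subseteq\partial j\cap R$, call $y\in V^T$ *popular* if more than $Mp^{|T|}$ members of $\mathcal R$ restrict to $y$. At most $p^{-|T|}$ tuples in $V^T$ are popular. The empty tuple is not popular.

For a sequence $x^1,x^2,\dots$ in $\mathcal R$, let
$$T_h=\{i\in\partial j\cap R:\ x_i^h\in\{x_i^1,\dots,x_i^{h-1}\}\}.$$
Call the sequence *valid* if no $x^h_{T_h}$ is popular. For $v\in S_j$, let $\mathcal R_v$ consist of the members of $\mathcal R$ that $v$ extends to a copy of $H[R]$.

Given fewer than $\ell$ earlier terms, there are at most $(\ell-1)^{|T|}Mp^{|T|}$ valid next terms with $T_h=T$. Each requires $d-|T|$ new edges at $v$. Summing over $T$, the expected number of valid sequences of length $\ell$ in $\mathcal R_v$ is at most $(\ell^dMp^d)^\ell$.

Put $W=\mathrm e\,\ell^dMp^d$, and call $v$ *bad for $\mathbf B'$* if there are more than $W^\ell$ such sequences. Vertices are bad independently, each with probability at most $\mathrm e^{-\ell}$. For $b\ge1$, the probability that some $\mathbf B'$ with all sides of size at most $b$ has at least $b/2$ bad vertices is therefore at most
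$$(N+1)^{kb}\mathrm e^{-\ell b/2}\le N^{-2b}.$$
Assume that this happens for no $b$ and no $j$.

If $v$ is not bad, some valid sequence in $\mathcal R_v$ of length less than $\ell$ has at most $W$ valid next terms in $\mathcal R_v$. So all but $W$ members of $\mathcal R_v$ restrict to a popular tuple assembled, coordinate by coordinate, from that sequence. Call these popular tuples the *exceptions of $v$*. There are at most $\ell^k$ of them for each $T$.

Now take a nonempty box $\mathbf B=\mathbf B'\times B_j$, where $B_j$ is a largest side. Record the system of $\mathbf B'$ and the exceptions of all non-bad $v\in B_j$. The latter number at most $\min\{p^{-|T|},\ell^k|B_j|\}$ for each $T$. The copies that have $x_j$ non-bad and avoid everything recorded number at most
$$W|B_j|\le\mathrm e\,\ell^k\Lambda_{r-1}p^{e(R)}|\mathbf B|.$$
Replace $B_j$ by its bad vertices and repeat, choosing a largest side afresh. Each round at least halves the box, so it is empty after at most $\ell$ rounds. The union of the recorded sets proves the lemma with $\Lambda_r=3\ell^{k+1}\Lambda_{r-1}$. ∎

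**Lemma 6.** For every $j\in\{0,\dots,k\}$, nonempty $I\subseteq[k]\setminus\{j\}$, set $B\subseteq S_j$ and $\rho\in[p,1]$, there is a $(\Lambda,\rho)$-system such that every $y\in\prod_{i\in I}S_i$ avoiding it satisfies
$$|\Gamma(y)\cap B|\le\Lambda\max\{1,\rho^{|I|}|B|\}.$$

*Proof.* Fix $j$, $I$ and a nonempty $B$, and put $d=|I|$. For a set $J$ of pairs between $B$ and $\bigcup_{i\in I}S_i$, define
$$B_J=\{v\in B:\deg_J v\le2d\ell\},\qquad \mu_J(y)=\sum_{v\in B_J}p^{|\{i\in I:\,y_iv\notin J\}|}.$$
A *step* from $J$ is a pair $(y,X)$ with $y\in\prod_{i\in I}S_i$, $X\subseteq B_J$ and $|X|\ge\max\{\ell,\mathrm e^2\mu_J(y)\}$. It leads to $J'=J\cup\{y_iv:i\in I,\ v\in X\}$.

A *run* is a sequence of steps starting from $J=\emptyset$. Its *size* is the sum of the values $|X|$. It is *present* if its final set $J$ is contained in $E(G)$.

For fixed $J$, $y$ and $t\ge\max\{\ell,\mathrm e^2\mu_J(y)\}$, the sum of $p^{|J'\setminus J|}$ over all $X$ of size $t$ is at most $\mu_J(y)^t/t!\le\mathrm e^{-t}$. Thus
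$$\sum_{\text{steps from }J}\mathrm e^{|X|/2}p^{|J'\setminus J|}\le N^d\sum_{t\ge\ell}\mathrm e^{-t/2}\le\tfrac12 .$$
It follows that the sum of $\mathrm e^{\text{size}/2}$ over present runs has expectation at most $2$. So a present run of size greater than $\ell|B|$ exists with probability at most $2\mathrm e^{-\ell|B|/2}$. By a union bound, with probability $1-O(1/N)$ there is no such run for any $j,I,B$.

Take a maximal present run, ending at $J$. Then $|J|\le d\ell|B|$, so $|B\setminus B_J|\le|B|/2$. By maximality, every $y$ satisfies
$$|\Gamma(y)\cap B_J|\le\max\{\ell,\mathrm e^2\mu_J(y)\}.$$
Let $c(y_T)$ count the vertices of $B_J$ joined in $J$ to every entry of $y_T$. Then $\sum_{y_T}c(y_T)\le(2d\ell)^{|T|}|B|$. Hence the sets
$$\mathcal E_T=\{y_T:c(y_T)>\rho^{|T|}|B|\}$$
form a $((2d\ell)^d,\rho)$-system. If $y$ avoids it, then
$$\mu_J(y)\le\sum_{T\subseteq I}\rho^{d-|T|}c(y_T)\le2^d\rho^d|B|.$$
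Repeat with $B\setminus B_J$ in place of $B$. After at most $\ell$ rounds nothing remains. Take the union of the systems and add the bounds. ∎

The next lemma gives the better exponent for cliques.

**Lemma 7.** Let $H=K_k$. For every box $\mathbf B$ on a nonempty set $R$ with all sides of size at most $p^{-|R|/2}$, some $(\Lambda,\sqrt p)$-system is hit by every clique in $\mathbf B$.

*Proof.* Assume the statements of Lemmas 5 and 6, and put $r=|R|$. Let the *width* $w(\mathbf B)$ be the maximum of $1$ and the side sizes of $\mathbf B$. For $y\in\prod_{i\in T}B_i$, put
$$\mathbf B_y=\prod_{i\in R\setminus T}(B_i\cap\Gamma(y)).$$
This box has width $1$ if $T=R$.

*Claim.* If $b=w(\mathbf B)\le p^{-r/2}$, there is a set $\mathcal Y$ of nonempty partial tuples such that every clique in $\mathbf B$ extends a member of $\mathcal Y$, and $\sum_{y\in\mathcal Y}w(\mathbf B_y)\le\ell^{O(1)}b$.

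To prove the claim, let $\mathcal E$ be the system from Lemma 5. It is avoided by at most $\ell^{O(1)}p^{\binom r2}b^r\le\ell^{O(1)}b$ cliques. Put these cliques into $\mathcal Y$.

For each grid value $\rho$, let $\mathcal E^\rho$ be the union of the systems from Lemma 6 for $B=B_j$, over all $j\in R$ and nonempty $I\subseteq R\setminus\{j\}$. In addition, for each $T$, add $\mathcal E_T$ to $\mathcal E_T^\rho$ for the least grid value $\rho$ with $\rho^{|T|}b\ge1$. That value satisfies $\min\{p^{-|T|},b\}\le2^k\rho^{-|T|}$. So each $\mathcal E^\rho$ is an $(\ell^{O(1)},\rho)$-system.

Every remaining clique $x$ has a pair $(\rho,T)$ with $x_T\in\mathcal E_T^\rho$ and $\rho^{|T|}b\ge1$. Choose such a pair with $\rho$ largest, and put $y=x_T$ into $\mathcal Y$. Then
$$w(\mathbf B_y)\le\ell^{O(1)}\rho^{|T|}b.$$
This is trivial if $\rho=1$. Otherwise $y$ avoids the system at the next grid value, and Lemma 6 gives the bound. Each of the $O(\ell)$ pairs $(\rho,T)$ therefore contributes total width at most $\ell^{O(1)}b$. This proves the claim.

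Now start from the empty tuple. In each round, take every current tuple $y\in V^T$ with $T\ne R$ and $w(\mathbf B_y)\le p^{-(r-|T|)/2}$, and replace it by the extensions that the claim provides for $\mathbf B_y$. The process stops within $r$ rounds.

Every clique in $\mathbf B$ extends a final tuple. The final tuples have total width at most $\ell^{O(1)}p^{-r/2}$, and each one in $V^T$ has width at least $p^{-(r-|T|)/2}$. So at most $\ell^{O(1)}p^{-|T|/2}$ of them lie in $V^T$. They form the required system. ∎

From now on, fix one $\Lambda=\ell^{O(1)}$ that works in all three lemmas.

## 4. The tester

An *$(s,s_0)$-sample* consists of disjoint random sets $S_0,\dots,S_k$. Independently for each vertex, we place it in $S_i$ with probability $s/n$ for each $i\in[k]$, in $S_0$ with probability $s_0/n$, and otherwise in no set.

**Lemma 8.** Let $I\subseteq[k]$, let $\nu$ be an $a$-spread measure on $V^I$ of mass at most $1$, and suppose $g=s/a\ge1$. For an $(s,s_0)$-sample define
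$$\hat\nu(x)=(n/s)^{|I|}\,\nu(x)\,\mathbf 1[x_i\in S_i\text{ for all }i\in I].$$

(a) We have $\mathbb E\hat\nu(x)=\nu(x)$, and the total mass of $\hat\nu$ has variance at most $2^k/g$.

(b) Suppose $\nu$ is a probability measure and $g\ge L/\rho$, where $0<\rho\le1$. With probability at least $0.9$, for every $(\Lambda,\rho)$-system, the tuples avoiding it have $\hat\nu$-mass at least $1/2$.

*Proof.* The formula for the mean is immediate. If $x$ and $x'$ agree exactly on the index set $T'$, then $\mathbb E[\hat\nu(x)\hat\nu(x')]\le(n/s)^{|T'|}\nu(x)\nu(x')$. For fixed nonempty $T'$, these terms sum to at most $g^{-|T'|}$. This gives (a). It also gives, for nonempty $T$,
$$\mathbb E\sum_y\hat\nu(x_T=y)^2\le2^kg^{-|T|}.$$
In the setting of (b), with probability at least $0.9$ the total mass is at least $3/4$ and each of these sums is at most $20\cdot4^kg^{-|T|}$. By Cauchy–Schwarz, the mass hitting any $(\Lambda,\rho)$-system is then at most
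$$\sum_{T\neq\emptyset}\big(20\cdot4^k\Lambda(g\rho)^{-|T|}\big)^{1/2}\le\tfrac14.\qquad∎$$

Define
$$s=L^{K+2}p^{-\kappa/2},\qquad\phi(\rho)=p^{-\kappa}\rho^{\kappa-m},\qquad s_\rho=L^{K+2}\phi(\rho)/\rho .$$
The function $\phi$ increases from $\phi(p)=p^{-m}$ to $\phi(1)=p^{-\kappa}$. Let $\rho_*$ be the least grid value with $(k+1)s_{\rho_*}>n$, or $\rho_*=1$ if there is none.

If $ks>n$, the tester reads the whole graph and decides exactly. Otherwise it performs the following steps, rejecting if any check fails. It also rejects, before making any query, if a sampled set exceeds $L$ times its expected size.

1. Draw an $(s,0)$-sample and query all pairs in it. Check the statement of Lemma 7 if $H=K_k$, and the statement of Lemma 5 otherwise.
2. For each grid value $\rho<\rho_*$, draw an $(s_\rho,\rho^{-m})$-sample and query all pairs between $S_0$ and the other sets. Check the statement of Lemma 6 for this $\rho$ and $j=0$.
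3. If $\rho_*<1$, draw a set $S_*$ containing each vertex independently with probability $\rho_*^{-m}/n$, and query all pairs meeting it. Check that every tuple $y$ of $d\in[k]$ distinct vertices has $|\Gamma(y)\cap S_*|\le\ell+\mathrm e^2\rho_*^{d-m}$.
4. Let $\hat Z$ be $(n/s)^k$ times the number of copies counted by $Z$ that lie in $S_1\times\dots\times S_k$, using the sample of Step 1. Accept if and only if $|\hat Z/z-1|\le\varepsilon/2$.

**Query count.** The tester is non-adaptive. Step 1, or reading the whole graph, costs $\widetilde O(s^2)=\widetilde O(p^{-\kappa})$. Since $\kappa\ge2m+1$,
$$s_\rho\rho^{-m}=L^{K+2}p^{-\kappa}\rho^{\kappa-2m-1}\le L^{K+2}p^{-\kappa}.$$
This bounds the cost of Step 2. It also bounds Step 3, because there $n<(k+1)s_{\rho_*}$.

**Random graphs pass the checks.** By Markov's inequality, an oversized set occurs with probability $O(\ell/L)$. Otherwise all sets have size at most $N$, so Section 3 applies to Steps 1 and 2.

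In Step 3 we have $n\le N$. Each count is binomial with mean at most $\rho_*^{d-m}$, so it exceeds its threshold with probability at most $\mathrm e^{-\ell}$. There are at most $kN^k$ counts. Altogether,
$$\Pr[G(n,p)\text{ is rejected before Step 4}]\le\delta/10.\tag{2}$$

### What the checks certify

Call $G$ *tame* if it has properties (B) and (C) below, together with (A′) when $H=K_k$ and (A) otherwise. Here $R$ and $I$ range over nonempty subsets of $[k]$, and $B,B_j$ over subsets of $V$.

* **(A)** If $\mathcal F\subseteq\prod_{j\in R}B_j$ is a nonempty family of copies of $H[R]$ whose uniform measure is $L^{K+1}p^{-m}$-spread, then $|\mathcal F|\le Lp^{e(R)}\prod_j|B_j|$.
* **(A′)** If $a\le L^{K+1}p^{-m}$ and an $a$-spread probability measure is supported on cliques in $B^R$, then $a|B|/n\ge L^{-2}p^{-(|R|-1)/2}$.
* **(B)** For each grid value $\rho<\rho_*$ and each $B$, every $L^{K+1}\phi(\rho)$-spread probability measure on $V^I$ has in its support a tuple $y$ with
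$$|\Gamma(y)\cap B|\le\tfrac L2\max\{\rho^mn,\ \rho^{|I|}|B|\}.$$
* **(C)** Every tuple $y$ of $d\in[k]$ distinct vertices has $|\Gamma(y)|\le Ln\max\{\rho_*^m,\rho_*^d\}$.

**Lemma 9.** A graph that is not tame is rejected before Step 4 with probability at least $2/3$.

*Proof.* Fix one violation. We may ignore the size cutoff, which only adds rejections.

*Violation of (A).* Here $s/(L^{K+1}p^{-m})\ge L/p$, because $\kappa\ge2m+2$. By Lemma 8(b), with probability at least $0.9$, every $(\Lambda,p)$-system is avoided by at least $\frac12(s/n)^{|R|}|\mathcal F|$ copies in the box $\prod_j(B_j\cap S_j)$. By Markov's inequality, with probability at least $0.9$ this box has size at most $10(s/n)^{|R|}\prod_j|B_j|$. If both events occur, Step 1 rejects, since $L>20\Lambda$.

*Violation of (A′).* Randomly thin the sample of Step 1 to an $(s',0)$-sample $(S_j')$, where $s'=La/\sqrt p\le s$. Each $B\cap S_j'$ has expected size less than $p^{-|R|/2}/L$. So with probability at least $0.9$ all these sets have size at most $p^{-|R|/2}$. By Lemma 8(b), with probability at least $0.9$, every $(\Lambda,\sqrt p)$-system is avoided by some clique in $\prod_j(B\cap S_j')$. If both events occur, Step 1 rejects.

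*Violation of (B).* Use the sample for $\rho$ in Step 2, and put $b=\max\{1,\rho^{|I|-m}|B|/n\}$. Let $y$ lie in the support of the violating measure $\nu$. Conditional on $y\in\prod_{i\in I}S_i$, the count $|\Gamma(y)\cap B\cap S_0|$ is binomial with mean greater than $Lb/2$. By Chebyshev's inequality, it is at most $Lb/4$ with probability at most $8/L$.

By Markov's inequality and Lemma 8(b), each of the following events has probability at least $0.9$:

* The tuples with count at most $Lb/4$ have $\hat\nu$-mass less than $1/2$.
* $\max\{1,\rho^{|I|}|B\cap S_0|\}\le10b$.
* For every $(\Lambda,\rho)$-system, the tuples avoiding it have $\hat\nu$-mass at least $1/2$.

If all three occur, the check fails for the set $B\cap S_0$, since $L>40\Lambda$.

*Violation of (C).* Necessarily $\rho_*<1$. The count in Step 3 is binomial with mean greater than $L\max\{1,\rho_*^{d-m}\}$. With probability at least $1-4/L$ it is at least half its mean, and then it exceeds the threshold. ∎

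## 5. Tame graphs have few heavy copies

Let $\mathcal Z$ be the set of copies counted by $Z(G)$, and let $\pi$ be its uniform measure. For $x\in\mathcal Z$ and $U\subseteq[k]$ put
$$f_U(x)=n^{|U|}\,\pi(\{x':x'_U=x_U\}).$$
Call $x$ *heavy* if $f_U(x)>(2L^Kp^{-m})^{|U|}$ for some nonempty $U$. Fix a sufficiently small constant $\eta=\eta(H,\varepsilon,\delta)>0$, chosen before $A$.

**Proposition 10.** If $G$ is tame and $|\mathcal Z|\ge\eta n^kp^{e(H)}$, then the heavy copies have $\pi$-measure at most $\eta$.

*Proof.* Suppose that they have measure greater than $\eta$.

**Step 1: pigeonholing.** We have $f_U(x)\le n^k/|\mathcal Z|\le\eta^{-1}p^{-e(H)}$. Also $\pi(f_U<\theta)\le\theta$ for every $\theta>0$. So heavy copies of total measure at least $\eta/2$ satisfy $f_U(x)\ge2^{-k-1}\eta$ for all $U$. Put
$$c_U(x)=\max\{p^m,|\Gamma(x_U)|/n\}.$$
Sort these copies by the dyadic ranges of all the $f_U$ and $c_U$. We obtain a set $\mathcal A$ of heavy copies and numbers $f(U)$, with $f(\emptyset)=1$, such that

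* $\pi(\mathcal A)\ge1/\Lambda'$, where $\Lambda'=O(\ell^{2^{k+1}})$;
* $f(U)\le f_U(x)<2f(U)$ for all $x\in\mathcal A$ and all $U$;
* each $c_U$ varies by a factor of at most $2$ on $\mathcal A$.

For each $U$, by averaging, there is a value $y$ such that $\mathcal A$ contains at least a $1/\Lambda'$ fraction of the nonempty fibre $\{x\in\mathcal Z:x_U=y\}$. Put $\mathcal A^U=\{x\in\mathcal A:x_U=y\}$. Then
$$|\mathcal A^U|\ge\frac{|\mathcal Z|f(U)}{\Lambda'n^{|U|}}.\tag{3}$$
Consequently, for $T$ disjoint from $U$ and $x$ uniform in $\mathcal A^U$, each value of $x_T$ has probability at most
$$2\Lambda'\,\frac{f(U\cup T)}{f(U)}\,n^{-|T|}.\tag{4}$$

**Step 2: a chain of conditionings.** Define $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_w=[k]$ by choosing each $U_t$ to maximize
$$a_t=\big(f(U_t)/f(U_{t-1})\big)^{1/|U_t\setminus U_{t-1}|}.$$
Then $a_1\ge\dots\ge a_w$, since $a_{t+1}>a_t$ would make $U_{t+1}$ a better choice than $U_t$. Heaviness gives $a_1>L^Kp^{-m}$. By (4),
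$$\text{for uniform }x\in\mathcal A^{U_{t-1}},\text{ the law of }x_{[k]\setminus U_{t-1}}\text{ is }2\Lambda'a_t\text{-spread.}\tag{5}$$

Let $\rho_t$ be the largest grid value $\rho\le\rho_*$ with $L^K\phi(\rho)\le a_t$, or $\rho_t=p$ if there is none. The sequence $\rho_t$ is non-increasing. If $\rho_t<\rho_*$, then $a_t\le2^\kappa L^K\phi(\rho_t)$, and so
$$2\Lambda'a_t\le L^{K+1}\phi(\rho_t).\tag{6}$$
Write $\rho(i)=\rho_t$ for $i\in U_t\setminus U_{t-1}$.

**Step 3: common neighbourhoods.** For each edge $ij$ of $H$, choose weights $\omega_{ij},\omega_{ji}\ge0$ such that
$$\omega_{ij}+\omega_{ji}=1,\qquad\sum_{j\in\partial i}\omega_{ij}\le m\quad\text{for every }i.$$
Such a fractional orientation exists by the max-flow min-cut theorem, because any $q$ edges cover at least $q/m$ vertices. For $K_k$, take all weights equal to $1/2$.

*Claim.* For $0\le t\le w$, $j\notin U_t$ and $x\in\mathcal A$,
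$$c_{U_t\cap\partial j}(x)\le\gamma_t:=L^t\prod_{i\in U_t\cap\partial j}\rho(i)^{\omega_{ji}}.\tag{7}$$

Fix $j$ and induct on $t$. The case $t=0$ is trivial. For $t\ge1$, put $T=(U_t\setminus U_{t-1})\cap\partial j$. If $T=\emptyset$ the induction hypothesis suffices, so assume $T\ne\emptyset$.

If $\rho_t=\rho_*$, then $\rho(i)=\rho_*$ for all $i\in U_t$. The exponents in (7) sum to at most $\min\{m,|U_t\cap\partial j|\}$, so (7) follows from (C).

Suppose $\rho_t<\rho_*$. Since $\rho(i)\ge\rho_t$ on $U_t$,
$$\gamma_t\ge L\max\{\rho_t^m,\ \rho_t^{|T|}\gamma_{t-1}\}.$$
The set $B=\Gamma(x_{U_{t-1}\cap\partial j})$ is the same for all $x\in\mathcal A^{U_{t-1}}$, and $|B|\le\gamma_{t-1}n$. By (5) and (6), property (B) applies to the law of $x_T$. It gives some $x\in\mathcal A^{U_{t-1}}$ with $|\Gamma(x_T)\cap B|\le\gamma_tn/2$. Since also $p^m\le\gamma_t/2$, this $x$ has $c_{U_t\cap\partial j}(x)\le\gamma_t/2$. Hence (7) holds on all of $\mathcal A$, proving the claim.

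**Step 4: the remaining coordinates.** Let $h\ge1$ be the last index with $a_h>L^Kp^{-m}$. Put $U=U_h$, $R=[k]\setminus U$ and $r=|R|$. For $i\in U$ define
$$\alpha_i=\sum_{j\in\partial i}\omega_{ij},\qquad\beta_i=\sum_{j\in\partial i\cap R}\omega_{ji}.$$
We show that
$$\frac{n^k}{|\mathcal Z|}\ge L^{-(K-1)}f(U)\,p^{-e(R)}\prod_{i\in U}\rho(i)^{-\beta_i}.\tag{8}$$
Since $n^k/|\mathcal Z|\ge f([k])$, this is immediate if $R=\emptyset$. Assume $R\neq\emptyset$. For $t>h$ we have $\rho_t=p$ and $2\Lambda'a_t\le L^{K+1}p^{-m}$.

Suppose first that $H\ne K_k$. By (5), property (A) applies to the restrictions to $R$ of the members $x$ of $\mathcal A^U$, with $B_j=\Gamma(x_{U\cap\partial j})$. Together with (7), it gives
$$|\mathcal A^U|\le L^{1+k^2}n^rp^{e(R)}\prod_{i\in U}\rho(i)^{\beta_i}.$$
Comparing this with (3) proves (8).

Now suppose $H=K_k$. Let $r'=k-|U_{w-1}|$, and let $B=\Gamma(x_{U_{w-1}})$ for $x\in\mathcal A^{U_{w-1}}$. By (7),
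$$|B|/n\le L^kp^{(r-r')/2}\prod_{i\in U}\rho(i)^{1/2}.$$
By (5) and (A′), we have $2\Lambda'a_w|B|/n\ge L^{-2}p^{-(r'-1)/2}$. Therefore
$$a_w\ge L^{-k-3}p^{-(r-1)/2}\prod_{i\in U}\rho(i)^{-1/2}.$$
Since $f([k])\ge f(U)a_w^r$, $e(R)=\binom r2$ and $\beta_i=r/2$, inequality (8) follows.

**Step 5: the contradiction.** We have $\alpha_i\le m$ and $\alpha_i+\beta_i\le\Delta\le\kappa$. Therefore
$$\phi(\rho)\rho^{-\beta_i}\ge p^{-\alpha_i-\beta_i}\qquad\text{for all }\rho\in[p,1].$$
Indeed, the left side is monotone in $\rho$, and its endpoint values are $p^{-m-\beta_i}$ and $p^{-\kappa}$.

The definition of $\rho_t$ for $t\le h$ gives $f(U)\ge\prod_{i\in U}L^K\phi(\rho(i))$. Each edge meeting $U$ contributes exactly $1$ to $\sum_{i\in U}(\alpha_i+\beta_i)$, so this sum equals $e(H)-e(R)$. Substituting into (8),
$$n^k/|\mathcal Z|\ge L^{K|U|-K+1}p^{-e(H)}\ge Lp^{-e(H)}.$$
Since $L>1/\eta$, this contradicts the hypothesis on $|\mathcal Z|$. ∎

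### Proof of Theorem 1

The query bound was proved in Section 4. If the tester reads the whole graph, it is correct by (1). Assume that it does not.

Suppose $G$ is tame and $Z\ge\eta n^kp^{e(H)}$. The restriction of $\pi$ to non-heavy copies is $2L^Kp^{-m}$-spread. Apply Lemma 8(a) to it, with $g\ge L$. By Proposition 10, the heavy copies have mass at most $\eta$, and their expected contribution to $\hat Z/Z$ is also at most $\eta$. Hence
$$\mathbb E|\hat Z/Z-1|\le\sqrt{2^k/L}+2\eta\le3\eta .$$
For $\eta$ small, Markov's inequality gives
$$\Pr\big[|\hat Z/Z-1|>\varepsilon/5\big]\le\delta/10.\tag{9}$$

*Soundness.* Let $|Z/z-1|>\varepsilon$. If $G$ is not tame, apply Lemma 9. If $Z<\eta n^kp^{e(H)}$, then $\mathbb E\hat Z=Z\le z/20$, so $\hat Z<z/2$ with probability at least $0.9$ and the tester rejects. In the remaining case, (9) shows that it rejects with probability at least $0.9$.

*Completeness.* By (2) and Lemma 9, $G(n,p)$ fails to be tame with probability at most $\delta/5$. By (1), it has $|Z/z-1|>\varepsilon/5$ with probability at most $\delta/10$. Adding the failure probabilities in (2) and (9), the tester rejects with probability at most $\delta$. ∎

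## 6. Lower bounds

### Proof of Theorem 2

We plant the cliques and hubs familiar from the upper-tail problem [JOR], and argue as in [MRS, RS] that the tester never queries a modified pair. We may assume that $p$ is below a small constant. Otherwise it suffices to note that one query is needed to reject the empty graph.

Let $G\sim G(n,p)$ and let $C_1$ be a large constant. We modify $G$ to a graph $G'$.

If $H=K_k$, complete a uniformly random set of $\lceil C_1np^{(k-1)/2}\rceil$ vertices to a clique. Then $Z(G')\ge3z$.

For general $H$, fix a balanced partition $V=V_1\cup V_2$ and a vertex $j$ of $H$ of degree $\Delta$. Choose a uniformly random set $X$ of $\lceil C_1np^\Delta\rceil\le n/4$ vertices. Make each vertex of $X$ adjacent to exactly $V_1\setminus X$.

By the second-moment bound (1), with probability at least $0.9$, the graph $G-X$ has $\Omega(n^{k-1}p^{e(H)-\Delta})$ induced copies of $H-j$ that map $\partial j$ into $V_1$ and the other vertices into $V_2$. The implied constant does not depend on $C_1$. Every vertex of $X$ extends each of these to an induced copy of $H$, so $Z(G')\ge3z$.

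In both cases the set of overwritten pairs is independent of $G$, and it contains any given pair with probability $O(p^\Delta)$. Fix $G$ and the coins of a $q$-query tester. Its runs on $G$ and $G'$ differ with probability $O(qp^\Delta)$. But it accepts $G$ with probability at least $0.9$, and $G'$ with probability at most $1/3+0.1$. Hence $q=\Omega(p^{-\Delta})$. ∎

### Proof of Theorem 3

Put $M=p^{-1/(5k)}$ and $\beta=c_0M^{-2k/(k+1)}$, where $c_0$ is a small constant. Suppose a non-adaptive tester makes at most $\beta n^2$ queries. It suffices to derive a contradiction, because $\beta n^2\ge c_0p^{-(k-1)}M^{2/(k+1)}$.

Choose a uniformly random vertex $v$. Add to $G(n,p)$ a total of $r=\lceil3(2M)^k\rceil$ independent, uniformly random $k$-cliques through $v$. They are distinct with probability $1-o(1)$ as $p\to0$. In that case $Z\ge3z$, since $z\le(2M)^k$.

Fix the tester's coins, and hence its query graph $Q$. With probability at least $0.98$ we have $\deg_Qv\le100\beta n$. Fix such a $v$, and let $P_i$ be the law of the answers after $i$ cliques have been added. Each addition applies the same Markov kernel, so
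$$d_{TV}(P_0,P_r)\le r\,d_{TV}(P_0,P_1).$$

Let $X$ be the set of queried edges of one random clique. Call a nonempty $F\subseteq X$ *dense* if $|F|\ge w(k-1)/2$, where $w$ counts the vertices other than $v$ covered by $F$.

If a dense $F$ exists, then $X$ has at least $(k+1)/2$ edges that are pairwise disjoint outside $v$. To see this, note that $|F|\le w(w+1)/2$ forces $w\ge k-2$.

* If $w=k-2$, then $F$ is complete and has $k-2\ge(k+1)/2$ edges at $v$.
* If $w=k-1$, let $F$ have $a$ edges at $v$ and miss $b$ of the pairs avoiding $v$. Density means $a-b\ge(k-1)/2$. If $a\ge(k+1)/2$ we are done. Otherwise $b=0$, and at least two of the other vertices are not joined to $v$ in $F$. The edge between two of them is the additional edge required.

Exposing the vertices of the clique in turn, we find that a dense $F$ exists with probability $O(\beta^{(k+1)/2})$.

Let $P_1'$ be the law $P_1$ conditioned on there being no dense $F$, and let $X,X'$ be independent under this conditioning. Expanding the squared likelihood ratio gives
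$$1+\chi^2(P_1'\|P_0)=\mathbb E\,p^{-|X\cap X'|}.$$
The intersection $X\cap X'$ covers $w\ge1$ vertices other than $v$ with probability $O(n^{-w})$. It then has at most $w(k-1)/2-1/2$ edges. Since $np^{(k-1)/2}\ge1$, we get $\chi^2=O(p^{1/2})$. Therefore
$$d_{TV}(P_0,P_r)=O\big(M^k(\beta^{(k+1)/2}+p^{1/4})\big)=O\big(c_0^{(k+1)/2}+p^{1/20}\big)\le0.1 .$$
So the tester accepts the planted graph with probability at least $0.78$, contradicting soundness. ∎

## 7. A faster algorithm: proof of Theorem 4

In this section $A$ is the adjacency matrix, $J$ is the all-ones matrix, and $M=A-p(J-I)$. Matrix norms are operator norms. Put $\lambda=\eta p^\Delta$ and $s=C_2/\lambda^2$, where $\eta$ is a small constant and $C_2$ a large one. The hypothesis lets us assume $n\ge s$.

The following is a variant of the spectral counting lemma of Cook and Dembo [CD, Proposition 3.7].

**Lemma 11.** If $\|M\|\le\lambda n$, then $|Z/z-1|\le\varepsilon$.

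*Proof.* We have $\|A-pJ\|\le2\lambda n$. For $F\subseteq E(H)$ and a set $F_0$ of non-edges of $H$, put
$$t(F,F_0)=\mathbb E_{x\in V^k}\prod_{ij\in F}A_{x_ix_j}\prod_{ij\in F_0}(1-A_{x_ix_j}),\qquad t(F)=t(F,\emptyset).$$
Let $F-a$ denote $F$ with the edges at $a$ removed.

Take $ab\in F\cup F_0$ and fix the variables other than $x_a,x_b$. The product of the factors other than that of $ab$ has the form $h\,f(x_a)g(x_b)$, where $h,f,g$ take values in $\{0,1\}$. Replacing $A_{x_ax_b}$ by $p$ changes the conditional mean by at most $2\lambda h\sqrt{\mathbb Ef\,\mathbb Eg}$. By Cauchy–Schwarz, it changes $t(F,F_0)$ by at most
$$2\lambda\sqrt{t(F-a)\,t(F-b)}.$$
Since $|F-a|,|F-b|\ge|F|-\Delta$, induction on $|F|$ gives $t(F)=(1\pm4\eta|F|)p^{|F|}\le2p^{|F|}$. In the induced case, each non-edge factor can then be replaced by $1-p$ with error at most $4\eta p^{e(H)}$.

Non-injective tuples contribute $O(p^{e(H)-\Delta}/n)=O(\eta p^{e(H)})$. Hence $Z/z=1+O(\eta)$. ∎

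Let $S$ contain each vertex independently with probability $\beta=s/n$. Let $M_S$ be the corresponding principal submatrix.

**Lemma 12.** If $\|M\|>\lambda n$, then $\|M_S\|\ge\lambda s/40$ with probability at least $0.9$.

*Proof.* Take a unit vector $u$ with $Mu=\sigma u$ and $|\sigma|>\lambda n$. Since $|M_{ij}|\le1$, we have $\sigma^2u_i^2\le n$. With $\xi_i=\mathbf 1[i\in S]-\beta$,
$$Y:=\sum_{i,j\in S}u_iM_{ij}u_j=\beta^2\sigma+2\beta\sigma\sum_i\xi_iu_i^2+\sum_{i\ne j}\xi_i\xi_ju_iM_{ij}u_j.$$
Thus $|\mathbb EY|>\beta\lambda s$ and $\operatorname{Var}Y\le4\beta^3n+2\beta^2\le6\beta^2s$. Since $\lambda^2s=C_2$ is large, $|Y|\ge\beta\lambda s/2$ with probability at least $0.95$. Also $\sum_{i\in S}u_i^2\le20\beta$ with probability at least $0.95$. The Rayleigh quotient gives the claim. ∎

Latała's theorem [La] states that a matrix $X$ with independent centred entries satisfies
$$\mathbb E\|X\|=O\Big(\max_i\big(\textstyle\sum_j\mathbb EX_{ij}^2\big)^{1/2}+\max_j\big(\sum_i\mathbb EX_{ij}^2\big)^{1/2}+\big(\sum_{i,j}\mathbb EX_{ij}^4\big)^{1/4}\Big),$$
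with an absolute constant. Apply it to the upper triangle of $M_S$, conditionally on $S$. For $G\sim G(n,p)$, with probability at least $1-\delta$ we have
$$|S|\le2s\qquad\text{and}\qquad\|M_S\|\le\tau:=C_3\sqrt s\,p^{1/4},$$
where $C_3$ depends only on $\delta$.

Choose $C_2\ge(80C_3)^2$. By Lemmas 11 and 12, any graph that must be rejected has $\|M_S\|\ge2p^{-1/4}\tau$ with probability at least $0.9$. Choose a constant integer $t$ with $(2p^{-1/4})^t>2\sqrt{2s}$ for all $p\le1/2$.

The algorithm samples $S$ and rejects if $|S|>2s$. Otherwise it queries $M_S$ and draws twenty independent uniform sign vectors $g$. It accepts if and only if each of them satisfies
$$\|M_S^tg\|_2\le\sqrt{2s}\,\tau^t.$$

If $\|M_S\|\le\tau$, every $g$ passes, which proves completeness. If $\|M_S\|\ge2p^{-1/4}\tau$, let $v$ be a unit eigenvector whose eigenvalue has the largest absolute value. By the Paley–Zygmund inequality, $|\langle g,v\rangle|\ge1/2$ with probability at least $3/16$, and every such $g$ fails. Since $0.9\,(1-(13/16)^{20})>2/3$, soundness follows.

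The algorithm performs a constant number of matrix–vector products, at total cost $O(s^2)=O(p^{-4\Delta})$. ∎

## References

* [ALWZ] R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Ann. of Math.* 194 (2021).
* [CD] N. Cook, A. Dembo. Large deviations of subgraph counts for sparse Erdős–Rényi graphs. arXiv:1809.11148.
* [Hu] W. Huleihel. Fundamental limits of query-based subgraph detection. arXiv:2607.17118.
* [JOR] S. Janson, K. Oleszkiewicz, A. Ruciński. Upper tails for subgraph counts in random graphs. *Israel J. Math.* 142 (2004).
* [JR] S. Janson, A. Ruciński. The deletion method for upper tail estimates. *Combinatorica* 24 (2004).
* [KW] D. Kleitman, K. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41 (1982).
* [La] R. Latała. Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* 133 (2005).
* [MRS] C. Marcussen, R. Rubinfeld, M. Sudan. Quality control in sublinear time: a case study via random graphs. arXiv:2508.16531.
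* [MRS2] C. Marcussen, R. Rubinfeld, M. Sudan. Quality control algorithms for pattern counting. arXiv:2608.03439.
* [RS] M. Rácz, B. Schiffer. Finding a planted clique by adaptive probing. *ALEA* 17 (2020).
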